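\documentclass[aps,nofootinbib,prd,eqsecnum,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Pf}{\operatorname{Pf}}
\newtheorem{result}{Theorem}

\begin{document}

\title{Electrodynamics and spacetime geometry: All linear vacua with a light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the constitutive relations of the vacuum can be generalized without losing the light cone. Starting from the general real, local and linear relation, with all of its 36 components, we classify the cases in which the dispersion relation consists of two Lorentzian cones, distinct or coincident. Earlier classifications required the 15 skewon components to vanish. Exactly three classes have a single cone. In two of them a generic direction carries only one polarization, and the initial value problem is ill posed in $L^2$. The remaining class is described by a conformal metric, a dilaton, an axion and one bivector. The proof rests on unique factorization for polynomials on the real light cone and needs no computer algebra. For the remaining class we obtain the Gauss, Maxwell-Amp\`ere and wave equations in curved spacetime, and prove existence, uniqueness and causal propagation on every globally hyperbolic background. We also find the longitudinal components of the waves, a linear dichroism produced by gradients of the bivector, and the vacua that follow the spacetime isometries.
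\end{abstract}

\maketitle

\section{Introduction}

The causal structure of spacetime was discovered through light. It is therefore remarkable that Maxwell's equations do not contain it. Written as $d\mathbf F=0$ and $d\mathbf G=\mathbf J$, they express two conservation laws and make sense on a manifold with no metric \cite{HO}. Geometry enters through the constitutive relation between the field strength $\mathbf F$ and the excitation $\mathbf G$. A local and linear relation has 36 components: a principal part with 20, a skewon part with 15 and an axion. Its dispersion relation is a quartic, the Fresnel equation \cite{OFR,Rubilar,Itin09}, and a single light cone appears when this quartic is the square of a Lorentzian quadratic form.

Cabral and Lobo \cite{CL} took the usual Hodge relation as a postulate and worked out the resulting Gauss, Maxwell-Amp\`ere and wave equations on a curved background. They also proposed relaxing this postulate, so that the vacuum need only share the isometries of spacetime, and they suggested that curvature produces longitudinal modes. Their proposal raises a definite question. Which constitutive relations are compatible with a light cone, and what is the electrodynamics that they define?

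The answer is known when the skewon vanishes. L\"ammerzahl and Hehl \cite{LH} and Itin \cite{Itin05} derived the light cone from the absence of birefringence. Favaro and Bergamin \cite{FB} then proved that a skewon-free relation with a single Lorentzian cone is the Hodge relation, up to a dilaton and an axion; see also \cite{Dahl12}. Dahl \cite{Dahl13} classified the invertible skewon-free relations with two distinct Lorentzian cones. The proofs in \cite{FB,Dahl13} apply computer algebra to normal forms of symmetric constitutive tensors.

With a skewon, the literature provides examples. A skewon added to a metric principal part spoils the cone \cite{OH04,Itin15}, and the absence of birefringence is sometimes taken to remove the skewon altogether \cite{Hehl16}. However, the Q-media of Lindell and Wall\'en \cite{Q}, which are built from a nonsymmetric metric, have both a skewon and a single cone. Ni \cite{Ni} studied them as models of the vacuum. The generalized Q-media \cite{genQ} and the decomposable media of Lindell, Bergamin and Favaro \cite{LBF} have a Fresnel quartic that splits into two quadrics. They include a further non-birefringent family, the doubly-skew media (see \cite{LBF}, and \cite{Favaro} for background). To our knowledge, no such list has been shown to be complete. Recent work in the Standard-Model Extension \cite{XSM,SM} starts from an action and so leaves the skewon out.

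In this work we solve the classification problem, for one cone and for two, with no assumption on the symmetry or invertibility of the constitutive tensor. In particular, we prove that a vacuum has a single light cone carrying two polarizations if and only if its excitation density is
\begin{equation}
\cH^{\mu\nu}=\lambda\sqrt{-g}\,h^{\mu\alpha}h^{\nu\beta}F_{\alpha\beta}
+\tfrac12\theta\,\epsilon^{\mu\nu\alpha\beta}F_{\alpha\beta},
\qquad h^{\mu\nu}=g^{\mu\nu}+b^{\mu\nu},
\label{main}
\end{equation}
with $g$ Lorentzian, $b$ antisymmetric and $\lambda\det h\neq0$. We then extend the curved-spacetime equations of \cite{CL}, which are the case $\lambda=1$, $\theta=0$, $b=0$, to all of these vacua.

The paper is organized as follows. In Section \ref{sec2} we state the postulates, develop the algebraic tools and derive the classification. In Section \ref{sec3} we study the field equations, the Cauchy problem, the polarizations and the symmetries of (\ref{main}) in curved spacetime. In Section \ref{sec4} we summarize the results and discuss their scope.

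\section{Foundations: constitutive relations and the light cone}\label{sec2}

We consider the following postulates:
\begin{itemize}
\item Axiom 1: The pre-metric field equations, $\partial_{[\alpha}F_{\beta\gamma]}=0$ and $\partial_\mu\cH^{\mu\nu}=\mathcal J^\nu$;
\item Axiom 2: A real, local and linear relation $\cH^{\alpha\beta}=\frac12\chi^{\alpha\beta\gamma\delta}F_{\gamma\delta}$, with $\chi$ antisymmetric in each pair of indices;
\item Axiom 3: A single light cone, meaning that the Fresnel polynomial is a nonzero multiple of $(g^{\alpha\beta}q_\alpha q_\beta)^2$ for a Lorentzian $g$;
\item Axiom 4: Two independent polarizations for every null wave covector $q$.
\end{itemize}
Here $\cH^{\mu\nu}$ is the tensor density dual to $\mathbf G$. The skewon is the part of $\chi$ that is odd under exchange of the two index pairs.

Greek indices run from 0 to 3 and Latin indices from 1 to 3. We use the signature $(+---)$, units with $c=\varepsilon_0=\mu_0=1$, and the symbols $\epsilon^{0123}=\epsilon_{0123}=1$. In this section we work at one point and in a fixed basis, and all tensors are real. We write $(uq)^\alpha=u^{\alpha\beta}q_\beta$, denote the transpose by $u^T$, and use a dot for the pairing of a vector with a covector. We put $f=g^{\alpha\beta}q_\alpha q_\beta$. A quadratic form is called Lorentzian if it or its negative has signature $(+---)$.

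\subsection{Plane waves and polynomials on the light cone}

\subsubsection{The Fresnel polynomial}

A plane wave has $F=q\wedge a$, where
\begin{equation}
Ma=0,\qquad M^{\alpha\gamma}(q)=\chi^{\alpha\beta\gamma\delta}q_\beta q_\delta,\qquad Mq=M^Tq=0 .
\end{equation}
The number of polarizations is $3-\operatorname{rank}M$. The matrix $M$ determines $\chi$ up to an axion term $\theta\epsilon^{\alpha\beta\gamma\delta}$, since $M\equiv0$ makes $\chi$ totally antisymmetric. The quartic Fresnel polynomial $\cG$ is defined by $\operatorname{adj}M=\cG(q)\,q\otimes q$ \cite{Itin09}. Since $\det M=0$, it follows that for any vectors $x,y$
\begin{equation}
\det(M+x\otimes y)=\cG\,(q\cdot x)(q\cdot y).\label{det}
\end{equation}

We will also need the $2\times2$ minors of $M$, arranged as a double 2-form,
\begin{equation}
\cA_{\mu\nu|\rho\sigma}=\tfrac12\epsilon_{\mu\nu\gamma\delta}\epsilon_{\rho\sigma\alpha\beta}M^{\alpha\gamma}M^{\beta\delta}.
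\end{equation}
For a matrix $P_{\nu\sigma}$, define the double 2-form $[P]$ by linear extension of $[a\otimes a']=(q\wedge a)\otimes(q\wedge a')$.

Given $q\ne0$, make a unimodular change of basis so that $q=(1,0,0,0)$. Then $M$ reduces to its spatial block $\hat M$, and $\cG=\det\hat M$. The only independent nonzero components of the double forms are $\cA_{0i|0j}=(\operatorname{adj}\hat M)_{ij}$ and $[P]_{0i|0j}=P_{ij}$. Hence $\cA$ is annihilated by $q\wedge$ on either pair of indices, and Cramer's rule gives
\begin{equation}
\cA=[P]\quad\Rightarrow\quad MPx=M^TP^Tx=\cG\,x\quad\text{whenever } q\cdot x=0.\label{cramer}
\end{equation}

\subsubsection{Algebraic tools}

Let $\cR=\mathbb R[q_0,\dots,q_3]/(f)$. This is a graded integral domain, because $f$ is irreducible. It is also the ring of polynomial functions on the real light cone. Indeed, in an orthonormal frame the remainder of a polynomial on division by $f$ has degree at most one in $q_0$, so it is zero if it vanishes at both $q_0=\pm|\mathbf q|$. We need four facts.

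\paragraph*{(A) The algebraic Poincar\'e lemma:}
Let $\Omega$ be a $p$-form, $1\le p\le3$, whose components are homogeneous polynomials of degree $d$. Then
\begin{equation}
q\wedge\Omega=0\quad\Rightarrow\quad\Omega=q\wedge\Omega_1,\qquad\deg\Omega_1=d-1,\label{koszul}
\end{equation}
and in particular $\Omega=0$ if $d=0$. This is the exactness of the Koszul complex. It follows from the identity $\delta(q\wedge\Omega)+q\wedge\delta\Omega=(d+4-p)\Omega$, where $(\delta\Omega)_{\nu\dots}=\partial\Omega_{\mu\nu\dots}/\partial q_\mu$.

For 2-forms, (\ref{koszul}) also holds in $\cR$. If $q\wedge\Omega=fT$, then $q\wedge T=0$, so $T=q\wedge T_1$, and (\ref{koszul}) applies to $\Omega-fT_1$.

There is a similar statement for double forms. Let $\cA_1$ be a double 2-form, quadratic in $q$, that is annihilated by $q\wedge$ on both its left and right pairs. Then
\begin{equation}
\cA_1=[N]\quad\text{with } N\text{ constant}.\label{double}
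\end{equation}
To see this, write $\cA_1=q\wedge_L X$. As $q\wedge_L(q\wedge_R X)=0$, we have $q\wedge_R X=q\otimes T$ for a 3-form $T$. This form obeys $q\wedge T=0$, so $T=q\wedge T_1$. Thus $X-q\otimes T_1$ is annihilated by $q\wedge_R$ and equals $q\wedge_R N$. Applying $q\wedge_L$ gives (\ref{double}).

\paragraph*{(B) Unique factorization:}
The ring $\cR$ has unique factorization. This classical fact follows from Nagata's criterion: a Noetherian domain has unique factorization if it does so after a prime element is inverted \cite{Matsumura}. In a null frame, $f=q_+q_--q_1^2-q_2^2$. The element $q_+$ is prime in $\cR$, because $q_1^2+q_2^2$ is irreducible over the reals. Inverting it gives $\mathbb R[q_+,q_+^{-1},q_1,q_2]$, which has unique factorization. The argument needs both reality and the Lorentzian signature.

Call a nonzero homogeneous column with entries in $\cR$ \emph{primitive} if its entries have no nonconstant common factor. By unique factorization, any column over $\cR$ that is proportional to a primitive one is a multiple of it by an element of $\cR$. Consequently, a homogeneous matrix of rank one over $\cR$ is a product $x\otimes y$ of homogeneous columns. Here rank and proportionality refer to the field of fractions of $\cR$.

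\paragraph*{(C) Linear vector fields:}
Let $\cS$ be the seven-dimensional space of tensors $u^{\alpha\beta}$ whose symmetric part is a multiple of $g^{\alpha\beta}$. Equivalently, $q\cdot uq=0$ in $\cR$. For $0\neq u\in\cS$, the column $uq$ is primitive. Otherwise $uq=\ell(q)x$ with $\ell$ linear and $x$ constant, and then $\ell(q)(q\cdot x)=0$ in the domain $\cR$, which is impossible. It follows that $uq$ and $vq$ are independent over $\cR$ whenever $u,v\in\cS$ are independent over $\mathbb R$.

\paragraph*{(D) A bound on a dimension:}
Let $h\in\cS$ be invertible and let $u\in\cS$ not be a multiple of $h$. Then
\begin{equation}
\cV(h,u)=\{v\in\cS:\ vq\cdot h^{-1}uq=0\text{ in }\cR\}\quad\text{satisfies}\quad\dim\cV(h,u)\le2.\label{dim}
\end{equation}

We first show that $\Omega=q\wedge h^{-1}uq$ is primitive. If it is not, (A) gives $\Omega=\ell\,q\wedge a$ in $\cR$, with $\ell$ linear and $a$ constant, possibly zero. Thus $q\wedge(h^{-1}uq-\ell a)=fT$ for a constant 2-form $T$, and $q\wedge T=0$ forces $T=0$. Hence $h^{-1}uq=\ell a+sq$ for a number $s$. Applying $h$ and contracting with $q$, we find $\ell\,(q\cdot ha)=0$ in $\cR$. So $\ell a=0$ and $u=sh$, contrary to the hypothesis.

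Now take $v,v'\in\cV(h,u)$. The vectors $vq$ and $v'q$ annihilate both $q$ and $h^{-1}uq$, so $vq\wedge v'q$ is proportional to the $\epsilon$-dual of $\Omega$. By (B) and a comparison of degrees, the factor is a real number $s(v,v')$, bilinear in $v$ and $v'$. If the dimension were three or more, for any $v\ne0$ we could choose an independent $v'$ with $s(v,v')=0$. This contradicts (C).

\subsection{General linear constitutive relations with two light cones}

We begin with a requirement weaker than Axiom 3, namely $\cG=ff'$ with $f$ and $f'$ both Lorentzian. The two cones may coincide.

\subsubsection{Two families}

Define
\begin{equation}
(u\circ v)^{\alpha\beta\gamma\delta}=\tfrac12\left(u^{\alpha\gamma}v^{\beta\delta}+v^{\alpha\gamma}u^{\beta\delta}-u^{\alpha\delta}v^{\beta\gamma}-v^{\alpha\delta}u^{\beta\gamma}\right).
\end{equation}
Let $b,Y,Z,\omega$ be bivectors, i.e., antisymmetric tensors, and let $h=g+b$. Consider
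\begin{align}
\chi&=\lambda\,(h\circ h+Y\otimes Z)+\theta\epsilon, & \lambda\det h&\neq0,\label{famR}\\
\chi&=2\,g\circ\omega+Y\otimes\omega+\omega\otimes Z+\theta\epsilon, & \det\omega&\neq0.\label{famS}
\end{align}
The first family consists of generalized Q-media with an axion, and the second of special decomposable media. The factorization of their Fresnel polynomials is known \cite{genQ,LBF}. We derive it in the form needed below.

For (\ref{famR}) we have
\begin{equation}
M=\lambda\,(fh-hq\otimes h^Tq+Yq\otimes Zq).\label{MR}
\end{equation}
Take $x=\lambda hq$ and $y=h^Tq$ in (\ref{det}). The left side is $\lambda^4f^3\det h\,(f+Zq\cdot h^{-1}Yq)$, and therefore
\begin{equation}
\cG=\lambda^3\det h\;f\,(f+Zq\cdot h^{-1}Yq).\label{GR}
\end{equation}
When $Y=0$ this gives $\cG=\lambda^3\det h\,f^2$, which holds by continuity for singular $h$ as well.

For (\ref{famS}), put $u=g+Y$, $v=g-Z$ and $r=vq\cdot\omega^{-1}uq$. Then
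\begin{equation}
M=f\omega+uq\otimes\omega q-\omega q\otimes vq.\label{MS}
\end{equation}
The matrix $M+uq\otimes vq=f\omega+uq\otimes(\omega+v)q-\omega q\otimes vq$ is a rank-two modification of $f\omega$. Using $\omega q\cdot\omega^{-1}uq=-f$ and (\ref{det}), we get
\begin{equation}
\cG f^2=f^4\det\omega\,\det\begin{pmatrix}r/f&1\\-r/f&0\end{pmatrix},
\qquad\text{so}\qquad \cG=\det\omega\;f\,(vq\cdot\omega^{-1}uq).\label{GS}
\end{equation}

\subsubsection{Completeness of the two families}

Now let $\chi$ be any tensor with $\cG=ff'$. Let $\cR'$ be the ring of the cone $f'=0$, to which (A) and (B) apply equally. Over $\cR'$ the adjugate of $M$ vanishes, so $M$ has rank at most two. The rank is not zero, since $M=f'N$ with $N$ constant and $Mq=0$ would give $M=0$.

\paragraph{Rank one:}
By (B), $M=x\otimes y$ in $\cR'$, with $\deg x+\deg y=2$ and $q\cdot x=q\cdot y=0$. A nonzero constant vector cannot be orthogonal to the whole cone, so both factors are linear. Thus there are constant tensors $N,U,V$ and numbers $\mu,\nu$ such that, as polynomials,
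\begin{equation}
M=f'N-Uq\otimes Vq,\qquad q\cdot Uq=\mu f',\qquad q\cdot Vq=\nu f'.
\end{equation}
The identities $Mq=M^Tq=0$ give $N=\nu U$ and $N^T=\mu V$. As $\cG\ne0$, we have $N\ne0$ and hence $\mu\nu\ne0$. With $h'=U/\mu$,
\begin{equation}
M=\mu\nu\,(f'h'-h'q\otimes h'^Tq),\qquad q\cdot h'q=f'.
\end{equation}
Its Fresnel polynomial is $(\mu\nu)^3\det h'\,f'^2$. So $h'$ is invertible and $f'$ is a multiple of $f$. After rescaling $h'$, this is (\ref{MR}) with $Y=0$.

\paragraph{Rank two, the polarization is linear in $q$:}
Now $\cA$ has rank one over $\cR'$, and it is annihilated by $q\wedge$ on both sides. By (A) and (B),
\begin{equation}
\cA=(q\wedge a)\otimes(q\wedge a')\neq0\quad\text{in }\cR',\qquad\deg a+\deg a'=2,
\end{equation}
for homogeneous polynomial covectors $a,a'$. Equation (\ref{cramer}) shows that $Ma\otimes(q\wedge a')$ vanishes on the cone. Hence $Ma=0$ in $\cR'$, and likewise $M^Ta'=0$.

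Suppose that $a$ were constant. Then $Ma=f'x$ for a constant vector $x$, and $q\cdot Ma=0$ forces $x=0$. The kernel of $M$ would contain $q$ and $a$ for every $q$, giving $\cG=0$. The same argument applies to $a'$. Therefore $a$ and $a'$ are both linear, and
\begin{equation}
Ma=f'\,Cq\label{C}
\end{equation}
for a constant tensor $C$. It is antisymmetric because $q\cdot Ma=0$, and nonzero because $\cG\ne0$.

\paragraph{Rank two, reconstruction of the constitutive tensor:}
The difference $\cA-[a\otimes a']$ is $f'$ times a quadratic double 2-form, which is annihilated by $q\wedge$ on both sides. By (\ref{double}),
\begin{equation}
\cA=[a\otimes a'+f'N]
\end{equation}
with $N$ constant. Insert this in (\ref{cramer}), use (\ref{C}) and divide by $f'$. The result is
\begin{equation}
MNx+(a'\cdot x)\,Cq=f\,x\qquad\text{whenever }q\cdot x=0.\label{key0}
\end{equation}
This holds for $f'(q)\ne0$, and by continuity for all $q$. Each row of $f\,\mathbf 1-MN-Cq\otimes a'$ is thus proportional to $q$. By (A), there is a constant tensor $L$ with
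\begin{equation}
MN=f\,\mathbf 1-Cq\otimes a'-Lq\otimes q.\label{key}
\end{equation}
Contraction with $q$ on the left gives $q\cdot Lq=f$. So $L$ has symmetric part $g$.

The matrix $N$ is invertible. Indeed, if $Nx=0$ for a real $x\neq0$, then (\ref{key0}) gives $fx=(a'\cdot x)\,Cq$ on the hyperplane $q\cdot x=0$. On that hyperplane $f$ is then a product of two real linear forms, so it vanishes on a real 2-plane. A Lorentzian form cannot do this.

Put $K=N^{-1}$ and define $V$ by $Vq=K^Ta'$. Equation (\ref{key}) becomes
\begin{equation}
M=fK-Cq\otimes Vq-Lq\otimes K^Tq,\label{MK}
\end{equation}
and $Mq=0$ reads
\begin{equation}
f\,Kq=(q\cdot Vq)\,Cq+(q\cdot Kq)\,Lq.
\end{equation}
We now reduce modulo $f$. The tensors $C$ and $L$ are independent elements of $\cS$, so (C) shows that both coefficients on the right vanish in $\cR$. Hence there are numbers $\nu,\lambda$ with
\begin{equation}
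q\cdot Vq=\nu f,\qquad q\cdot Kq=\lambda f,\qquad K=\nu C+\lambda L.
\end{equation}

If $\lambda\neq0$, the tensor $h=K/\lambda$ is invertible and has symmetric part $g$. Eliminating $L$ from (\ref{MK}), we find
\begin{equation}
M=\lambda\,(fh-hq\otimes h^Tq)+Cq\otimes(\nu h^T-V)q.
\end{equation}
Since $\nu h^T-V$ is antisymmetric, this is (\ref{MR}).

If $\lambda=0$, then $\omega=K=\nu C$ is an invertible bivector. In this case (\ref{MK}) is (\ref{MS}), with $u=L$ and $v=V/\nu$. As $M$ determines $\chi$ up to an axion, we have proved the following.

\begin{result}\label{th1}
Let $\chi$ be any real, local and linear constitutive tensor, and let $g$ be Lorentzian. Then $\cG=ff'$ with $f'$ Lorentzian if and only if $\chi$ has the form (\ref{famR}) or (\ref{famS}), with the last factor in (\ref{GR}) or (\ref{GS}), respectively, Lorentzian.
\end{result}

\subsection{Constitutive relations with a single light cone}

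\subsubsection{The three classes}

Axiom 3 requires the last factor in (\ref{GR}) or (\ref{GS}) to be a nonzero multiple of $f$. Fact (D) solves this condition. For a bivector $Y$, let $\tilde Y_{\alpha\beta}=\frac12\epsilon_{\alpha\beta\gamma\delta}Y^{\gamma\delta}$ and $\Pf Y=Y^{01}Y^{23}+Y^{02}Y^{31}+Y^{03}Y^{12}$. As matrices, $Y\tilde Y=\tilde YY=-(\Pf Y)\mathbf 1$.

In the family (\ref{famR}) with $Y\neq0$, we need $Z\in\cV(h,Y)$. We have
\begin{equation}
h^Tq\cdot h^{-1}Yq=0,\qquad (h^T\tilde Yhq)\cdot h^{-1}Yq=(\Pf Y)f.
\end{equation}
By (\ref{dim}), the independent tensors $h^T$ and $h^T\tilde Yh$ span $\cV(h,Y)$. Since $Z$ is antisymmetric, $Z=\tau h^T\tilde Yh$ for a number $\tau$.

In the family (\ref{famS}) we need $v\in\cV(\omega,u)$. This space contains $\omega$ and $u$, which therefore span it. Comparing symmetric parts gives $v=u-\tau\omega$. Hence $Z=\tau\omega-Y$ and $r=\tau f$. We conclude:

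\begin{result}\label{th2}
A real, local and linear constitutive tensor satisfies Axiom 3 with the metric $g$ if and only if it belongs to one of the following classes. Here $h=g+b$, and the parameters are such that the displayed $\cG$ is nonzero.
\begin{itemize}
\item Class I:
\[\chi=\lambda\,h\circ h+\theta\epsilon,\qquad\cG=\lambda^3\det h\,f^2.\]
\item Class II, with $\tau\ne0$ and $Y\neq0$:
\[\chi=\lambda\,\big(h\circ h+\tau\,Y\otimes h^T\tilde Yh\big)+\theta\epsilon,\qquad\cG=\lambda^3\det h\,(1+\tau\Pf Y)\,f^2.\]
\item Class III:
\[\chi=2\,g\circ\omega+Y\otimes\omega-\omega\otimes Y+\tau\,\omega\otimes\omega+\theta\epsilon,\qquad\cG=\tau\det\omega\,f^2.\]
\end{itemize}
\end{result}

Up to the axion, Class I consists of Q-media \cite{Q}, Class II is a subfamily of the generalized Q-media \cite{genQ}, and Class III consists of doubly-skew media \cite{LBF}.

\paragraph{Polarizations:}
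In Class I, $M=-\lambda\,hq\otimes h^Tq$ on the cone. Its rank is one for every null $q\ne0$, so there are always two polarizations. By (C), this expression also shows that $\chi$ and $g$ determine $h$, and then $\lambda$ and $\theta$, uniquely. In Classes II and III, Eqs. (\ref{MR}), (\ref{MS}) and (C) show that $M$ has rank two over $\cR$. There is then only one polarization on an open dense subset of the cone.

\paragraph{The classes are disjoint:}
Class I is distinguished by its rank. In Class III the kernels of $M$ and $M^T$ over $\cR$ agree, both being the annihilator of $uq$ and $\omega q$. In Class II the kernel of $M$ is spanned by $q$ and $h^{-1}Yq$, while that of $M^T$ is the annihilator of $hq$ and $Yq$. If these agreed, $h$ and $Y$ would lie in $\cV(h,Y)$. This would give $b=sY$ for some number $s$, and
\begin{equation}
Y\propto h^T\tilde Yh=g\tilde Yg+s^2(\Pf Y)\,Y.
\end{equation}
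Then $Y$ would be a real eigenvector of the Lorentzian Hodge operator, which is impossible because the square of that operator is $-1$.

\paragraph{Vanishing skewon:}
Without a skewon, $M$ is symmetric. This excludes Class II by the preceding argument. It also excludes Class III, where the antisymmetric part of $M$ on the cone is $uq\otimes\omega q-\omega q\otimes uq\ne0$. In Class I it forces $b=0$, by (C). The Lorentzian theorem of Favaro and Bergamin \cite{FB} is thus a special case of Theorem \ref{th2}.

\subsubsection{The initial value problem}

The Fresnel equation cannot distinguish the three classes, but the dynamics can (see \cite{Perlick} for hyperbolicity in the pre-metric setting). Take $\chi$ constant and use inertial coordinates for $g$. Define
\begin{equation}
F_{0k}=E_k,\qquad F_{jk}=-\epsilon_{jkl}B^l,\qquad\cH^{i0}=D^i,\qquad\cH^{ij}=-\epsilon^{ijk}H_k.\label{split}
\end{equation}
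The coefficient of $E_k$ in $D^i$ is $-M^{ik}(dt)$, which is invertible because $\cG(dt)\ne0$. We may therefore use $U=(\mathbf D,\mathbf B)$ as the state.

After a spatial Fourier transform, the source-free equations read $\partial_tU=-iT(\mathbf k)U$, with $T$ linear in $\mathbf k$. They act on the four-dimensional space $\mathbf k\cdot\mathbf D=\mathbf k\cdot\mathbf B=0$. The eigenvectors in this space with eigenvalue $w$ are precisely the plane waves with $q=(-w,\mathbf k)$. By Axiom 3 the only eigenvalues are $\pm|\mathbf k|$.

In Class I both eigenspaces have dimension two. Hence $T^2=|\mathbf k|^2$, and
\begin{equation}
e^{-itT}=\cos(|\mathbf k|t)-i\sin(|\mathbf k|t)\,T/|\mathbf k|
\end{equation}
is bounded uniformly in $t$ and $\mathbf k$. Plancherel's theorem gives $\|U(t)\|_{L^2}\le\mathrm{const}\,\|U(0)\|_{L^2}$.

In Classes II and III both eigenspaces have dimension one for a generic $\mathbf k_0$. Then $T(\mathbf k_0)$ has a nontrivial Jordan block with a real eigenvalue. For each $t\ne0$, the norm of $e^{-itT(s\mathbf k_0)}$ tends to infinity with $s$. Data whose Fourier transforms are concentrated near $\pm s\mathbf k_0$ then violate every such $L^2$ estimate. This proves the following.

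\begin{result}\label{th3}
Under Axioms 1--3 the following are equivalent: (i) Axiom 4 holds; (ii) there are two polarizations on some nonempty open subset of the cone; (iii) the constant-coefficient initial value problem is well posed in $L^2$; (iv) $\chi$ is of Class I, i.e., the constitutive relation is (\ref{main}).
\end{result}

As an example of Class II, take $\lambda=1$, $\theta=0$, $b=0$, and let $Y^{01}=-Y^{10}=1$ be the only nonzero components of $Y$. Then $\mathbf D=\mathbf E+\tau B_x\hat{\mathbf x}$ and $\mathbf H=\mathbf B$, and $\cG$ is exactly that of the Minkowski vacuum. For any profile $\phi(y-t)$, direct substitution shows that
\begin{equation}
E_z=B_x=\phi,\qquad E_x=\tfrac12\tau t\,\phi',\qquad B_z=-\tfrac12\tau\,(t\phi'+\phi),\qquad E_y=B_y=0
\end{equation}
is a solution. It grows at a rate proportional to the frequency. Linear growth of this kind characterizes the Voigt waves of crystal optics, which occur along singular axes \cite{Voigt}. In Classes II and III the underlying degeneracy occurs in almost every direction.

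\section{Electrodynamics in curved spacetime}\label{sec3}

\subsection{Field equations}

\subsubsection{The background}

We now adopt Axioms 1--4 at every point, so that (\ref{main}) holds, and take $g,\lambda,\theta,b$ to be smooth fields. Let $\nabla$ be the Levi-Civita connection of $g$, and write $\mathcal J^\nu=\sqrt{-g}\,j^\nu$ and $j^0=\rho$. In an orthonormal frame, set $b^{0i}=e_i$ and $b^{ij}=\epsilon_{ijk}m_k$. The condition $\det h\ne0$ becomes
\begin{equation}
1-\mathbf e^2+\mathbf m^2-(\mathbf e\cdot\mathbf m)^2\neq0,
\end{equation}
and (\ref{main}) reads
\begin{align}
\mathbf D&=\lambda\left[\mathbf E+\mathbf e\times\mathbf B+\mathbf m\times(\mathbf E+\mathbf e\times\mathbf B)-\mathbf e\,(\mathbf e\cdot\mathbf E)\right]+\theta\mathbf B,\label{D}\\
\mathbf H&=\lambda\left[\mathbf B+\mathbf m\times\mathbf B-\mathbf e\times(\mathbf E+\mathbf m\times\mathbf E)+\mathbf m\,(\mathbf m\cdot\mathbf B)\right]-\theta\mathbf E.\label{H}
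\end{align}
Once the light cone is given, exactly eight functions remain free.

\subsubsection{Maxwell's inhomogeneous equations}

The homogeneous equations are unchanged. Using them and (\ref{split}), we obtain in arbitrary coordinates the Gauss law
\begin{equation}
\partial_i\Big\{\lambda\sqrt{-g}\,\big[(h^{i0}h^{0k}-h^{ik}h^{00})E_k-\epsilon_{kmn}h^{im}h^{0n}B^k\big]\Big\}+B^i\partial_i\theta=\sqrt{-g}\,\rho,\label{gauss}
\end{equation}
and the Maxwell-Amp\`ere law
\begin{equation}
\partial_\mu\Big\{\lambda\sqrt{-g}\,\big[(h^{\mu0}h^{ik}-h^{\mu k}h^{i0})E_k-\epsilon_{kmn}h^{\mu m}h^{in}B^k\big]\Big\}-B^i\partial_t\theta-\epsilon^{ijk}(\partial_j\theta)E_k=\sqrt{-g}\,j^i.\label{ampere}
\end{equation}
By Theorem \ref{th3}, these are the most general laws allowed by the axioms. They reduce to those of \cite{CL} for $\lambda=1$, $\theta=0$ and $b=0$. In that case the magnetic field enters the Gauss law only through the gravitomagnetic components $g^{0n}$. Here it also enters through $b^{0n}$ and $\partial_i\theta$, even for a static diagonal metric.

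\subsubsection{Equations for the potential and electromagnetic waves}

Let $X=\chi/\sqrt{-g}$, and define
\begin{equation}
(WF)_\beta=\frac1{2\lambda}(h^{-1})_{\beta\nu}(\nabla_\mu X^{\mu\nu\alpha\gamma})F_{\alpha\gamma},\qquad I_\beta=\frac1\lambda(h^{-1})_{\beta\nu}j^\nu.
\end{equation}
When $dF=0$, the inhomogeneous equations $\frac12\nabla_\mu(X^{\mu\nu\alpha\beta}F_{\alpha\beta})=j^\nu$ are equivalent to
\begin{equation}
h^{\mu\alpha}\nabla_\mu F_{\alpha\beta}+(WF)_\beta=I_\beta.\label{first}
\end{equation}
For $F=dA$, put $\psi=h^{\mu\alpha}\nabla_\mu A_\alpha=\nabla^\alpha A_\alpha+\frac12b^{\mu\alpha}F_{\mu\alpha}$. With $\Box=\nabla^\mu\nabla_\mu$ and the Ricci convention of \cite{CL}, we have
\begin{equation}
\nabla^\alpha F_{\alpha\beta}=\Box A_\beta-R_\beta{}^\gamma A_\gamma-\nabla_\beta\nabla^\alpha A_\alpha,\qquad
b^{\mu\alpha}\nabla_\mu F_{\alpha\beta}=-\tfrac12b^{\mu\alpha}\nabla_\beta F_{\mu\alpha}.
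\end{equation}
Adding $\nabla_\beta\psi$ to the left side of (\ref{first}) therefore gives
\begin{equation}
\Box A_\beta-R_\beta{}^\gamma A_\gamma+\tfrac12(\nabla_\beta b^{\mu\alpha})F_{\mu\alpha}+(WF)_\beta=I_\beta.\label{wave}
\end{equation}
This is the exact wave equation in the gauge $\psi=0$, which extends the plane-wave gauge used in \cite{LBF}.

There is also a gauge-invariant equation. Take the exterior derivative of (\ref{first}) and use $\nabla_\gamma F_{\alpha\beta}-\nabla_\beta F_{\alpha\gamma}=\nabla_\alpha F_{\gamma\beta}$. Up to curvature terms, the second derivatives combine into $h^{\mu\alpha}\nabla_\mu\nabla_\alpha F_{\gamma\beta}$, in which $b$ multiplies a commutator. Thus
\begin{equation}
\Box F+\mathcal DF=dI,\label{waveF}
\end{equation}
where $\mathcal D$ is a linear differential operator of at most first order.

\subsubsection{The global Cauchy problem}

Let the spacetime be globally hyperbolic, with a smooth spacelike Cauchy surface $\Sigma$ of unit conormal $n$. We use the following standard theorem \cite{BGP,Ginoux}. A linear system with smooth coefficients and principal part $\Box$ has a unique global smooth solution for any smooth source and any smooth value and normal derivative on $\Sigma$.

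Suppose that $j$ is smooth and conserved. Prescribe $F$ smoothly along $\Sigma$, subject to the two constraints: its pull-back to $\Sigma$ is closed, and the Gauss law holds on $\Sigma$.

\paragraph{Existence:}
Spacetime is diffeomorphic to $\mathbb R\times\Sigma$, so the pull-back of the data extends to a closed 2-form $F_0$. Subtract $F_0$ from $F$, and subtract the conserved current $\frac12\nabla_\mu(X^{\mu\nu\alpha\beta}F_{0\,\alpha\beta})$ from $j^\nu$. This reduces the problem to data of the form $n\wedge E$, for a covector field $E$ along $\Sigma$. Solve (\ref{wave}) with
\begin{equation}
A|_\Sigma=0,\qquad\nabla_nA|_\Sigma=E-(h^{\mu\alpha}n_\mu E_\alpha)\,n.
\end{equation}
Since $h^{\mu\alpha}n_\mu n_\alpha=1$, we have $dA=n\wedge E$ and $\psi=0$ on $\Sigma$. With $F=dA$, Eq. (\ref{wave}) says that
\begin{equation}
\tfrac12\nabla_\mu(X^{\mu\nu\alpha\beta}F_{\alpha\beta})+\lambda h^{\nu\beta}\nabla_\beta\psi=j^\nu.\label{reduced}
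\end{equation}
Contracting with $n_\nu$ on $\Sigma$ and using the Gauss constraint gives $\nabla_n\psi=0$ there. The divergence of (\ref{reduced}) is
\begin{equation}
\lambda\Box\psi+\nabla_\nu(\lambda h^{\nu\beta})\nabla_\beta\psi=0.
\end{equation}
Hence $\psi=0$ everywhere, and $F$ solves Maxwell's equations.

\paragraph{Uniqueness and causality:}
Let a solution vanish on an open set $O\subset\Sigma$, with $j=0$ in the domain of dependence of $O$. On $O$ the field equations reduce to $n\wedge\nabla_nF=0$ and $h^{\mu\alpha}n_\mu\nabla_nF_{\alpha\beta}=0$. Contracting the first with $h^{\mu\alpha}n_\mu$ and using the second gives $\nabla_nF=0$. The domain of dependence is itself globally hyperbolic, so (\ref{waveF}) implies that $F=0$ throughout it. We have shown:

\begin{result}\label{th4}
Let $g$ be globally hyperbolic and let $\lambda,\theta,b$ be smooth, with $\lambda\det h$ nowhere zero. For every smooth conserved current and all smooth Cauchy data obeying the constraints, Maxwell's equations with the relation (\ref{main}) have a unique global smooth solution. Disturbances propagate within the light cone of $g$.
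\end{result}

No smallness of $b$ or of its derivatives is required.

\subsection{Polarization and symmetries}

\paragraph{Longitudinal components:}
At leading order in geometric optics, the polarization condition is $h^{\mu\alpha}q_\mu a_\alpha=0$. In an orthonormal frame, take $q\propto(1,-\hat{\mathbf k})$ and $a_0=0$. The condition becomes
\begin{equation}
(\hat{\mathbf k}+\mathbf e+\hat{\mathbf k}\times\mathbf m)\cdot\mathbf E=0,\qquad\mathbf B=\hat{\mathbf k}\times\mathbf E,\label{long}
\end{equation}
which is exact in $b$. All waves are transverse only if $\mathbf e+\hat{\mathbf k}\times\mathbf m$ is parallel to $\hat{\mathbf k}$ for every direction. Comparing $\hat{\mathbf k}$ with $-\hat{\mathbf k}$ then gives $\mathbf e=0$, and hence $\mathbf m=0$.

A longitudinal electric component therefore occurs at leading order if and only if $b\ne0$. It is a tilt of the plane of the two polarizations, and there is never a third one. The effects of curvature suggested in \cite{CL}, where $b=0$, can appear only at subleading order in the wavelength.

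\paragraph{Linear dichroism:}
Gradients of $b$ leave a trace on a wave that has passed through them. We compute it to first order in $b$ and to leading order in geometric optics. Take Minkowski spacetime, $\lambda=1$, $\theta=0$ and $b$ of compact support. Insert $A=a\,e^{iq\cdot x}$ in (\ref{wave}), with $q$ null, and set $y^\alpha=q_\mu b^{\mu\alpha}$. This gives
\begin{equation}
2q^\mu\partial_\mu a_\beta=-(\partial_\beta y_\alpha+\partial_\alpha y_\beta)a^\alpha+(\partial_\mu y^\mu)a_\beta-(q^\mu\partial_\mu b_\beta{}^\gamma)a_\gamma+(\partial_\mu b^{\mu\alpha})a_\alpha q_\beta.
\end{equation}
On the right, $a$ is the constant transverse incident amplitude. Project on the two transverse directions, labelled by $A,B=1,2$, and integrate along the ray $x^\mu=x_0^\mu+sq^\mu$. The last term drops out, and the third is a total derivative. So is the nontransverse part of $\partial_\mu y^\mu$, because $q\cdot y=0$. The net change of amplitude is
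\begin{equation}
\Delta a^A=-\sigma^{AB}a^B,\qquad\sigma^{AB}=\tfrac12\left(\partial_A\zeta^B+\partial_B\zeta^A-\delta^{AB}\partial_C\zeta^C\right),\qquad\zeta^A=\int y^A\,ds.\label{dichroism}
\end{equation}
The matrix $\sigma$ is real, symmetric, trace-free and independent of frequency. One linear polarization is amplified and the orthogonal one is attenuated by the same fraction.

This effect detects every nonzero $b$ of compact support. Suppose that $\sigma=0$ for all rays. Then $\zeta^1+i\zeta^2$ is holomorphic and compactly supported on each transverse plane, so $\zeta=0$. Taking a Fourier transform, $\hat b^{\mu\alpha}(p)q_\mu$ is proportional to $q^\alpha$ for every null $q$ orthogonal to $p$. For spacelike $p$ there is a circle of such directions, whereas a nonzero real bivector has at most two null eigendirections. Thus the real and imaginary parts of $\hat b$ vanish for all spacelike $p$. As $\hat b$ is analytic, $b=0$.

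\paragraph{Vacua that follow the isometries:}
We can now implement the proposal of \cite{CL}. Let $\bar g$ be the gravitational metric, whose cone may differ from that of light. Fix the conformal factor of $g$ by requiring $g$ and $\bar g$ to have the same volume element. An orientation-preserving isometry of $\bar g$ that preserves $\chi$ also preserves $\cG$, and hence $g$. By the uniqueness of the Class I parameters, it preserves $\lambda$, $\theta$ and $b$ separately. The converse is immediate. The admissible vacua are thus exactly those of the form (\ref{main}) with invariant $g,\lambda,\theta,b$.

In a homogeneous and isotropic universe this forces $b=0$, since $\mathbf e$ and $\mathbf m$ would select directions. In spherical symmetry it gives $\mathbf e=e\,\hat{\mathbf r}$ and $\mathbf m=m\,\hat{\mathbf r}$, where $e,m,\lambda,\theta$ depend on $t$ and $r$, and $e^2\ne1$. Writing $J=\hat{\mathbf r}\times$, Eqs. (\ref{D}) and (\ref{H}) become
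\begin{align}
D_r&=\lambda(1-e^2)E_r+\theta B_r,&\mathbf D_\perp&=\lambda(1+mJ)(\mathbf E_\perp+eJ\mathbf B_\perp)+\theta\mathbf B_\perp,\\
H_r&=\lambda(1+m^2)B_r-\theta E_r,&\mathbf H_\perp&=\lambda(1+mJ)(\mathbf B_\perp-eJ\mathbf E_\perp)-\theta\mathbf E_\perp.
\end{align}
The radial and tangential speeds of light, measured with $\bar g$, are independent functions encoded in $g$. The scalar relations $\varepsilon_0(r)$, $\mu_0(r)$ of \cite{CL} are the case in which these speeds agree and $e=m=\theta=0$.

\section{Summary and Discussion}\label{sec4}

\subsection{On the light cone in the foundations of electrodynamics}

Theorems \ref{th1} and \ref{th2} remove the assumption of a vanishing skewon from the classification of linear media with Lorentzian light cones. Theorem \ref{th1} is also a converse to the construction of \cite{LBF}: every real medium with two such cones is decomposable. The families themselves were known. What is new is their completeness, together with the solution of the single-cone condition within them.

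The light cone alone does not single out a satisfactory electrodynamics. Classes II and III have the dispersion relation of the ordinary vacuum, yet they lack one of its polarizations. Requiring either the second polarization or well-posedness in $L^2$ leaves exactly (\ref{main}). Six skewon components survive, and the nonsymmetric metric of \cite{Q,Ni} follows from the axioms.

\subsection{On the propagation of light in curved spacetime}

Equations (\ref{gauss}), (\ref{ampere}) and (\ref{wave}) are the general field equations compatible with Axioms 1--4. For $b\ne0$ they do not follow from the usual action $\int\mathbf F\wedge\mathbf G$, but their solutions exist globally and propagate causally. If $g=\bar g$, light has the standard speed in every direction, although the vacuum may be inhomogeneous and anisotropic. A test of such a vacuum must then use amplitudes or polarizations, as in (\ref{long}) and (\ref{dichroism}).

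\subsection{Applications and future work}

Ni \cite{Ni} constrained one combination of the components of $b$ through cosmic polarization rotation and called for a study of the other five. Equation (\ref{dichroism}) is sensitive to all six. It was derived to first order on a flat background, and observational bounds would require its extension to cosmological and compact-object geometries.

The classification concerns real, nondispersive relations with nondegenerate Lorentzian cones. For complex tensors, or in signature $(++--)$, unique factorization on the cone fails and our proof does not apply. We have also treated $g$, $\lambda$, $\theta$ and $b$ as prescribed fields, leaving open their dynamics and their exchange of energy with the electromagnetic field.

\end{document}
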